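# Incompressible fluids with purely pressure-dependent viscosity: global weak solutions for all data, and an h-principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional incompressible Navier–Stokes equations with a viscosity that depends only on the pressure and grows superlinearly, as in the exponential law of Barus. Every finite-energy initial velocity generates a global weak solution that is locally Lipschitz for positive times, satisfies the energy equality, and has a prescribed pressure level. This holds in the whole space, on the torus, and in bounded domains with the no-slip condition. The steady problem is solvable for arbitrarily large forces. All nontrivial data have infinitely many solutions. On the torus we also determine the closure of the set of solutions. For the Barus law it consists of all continuous paths of mean-zero solenoidal fields with nonincreasing kinetic energy.

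## 1. Introduction

We consider
$$
\partial_t v+\operatorname{div}(v\otimes v)=\operatorname{div}T,\qquad \operatorname{div}v=0, \tag{1}
$$
$$
T=-pI+\mu(p)Dv,\qquad Dv=\tfrac12(\nabla v+\nabla v^{\top}). \tag{2}
$$
Our only assumption is
$$
\mu:\mathbb R\to(0,\infty)\ \text{is continuous, and }\ \mu(p)/p\to\infty\ \text{ as }p\to+\infty. \tag{H}
$$
This includes the Barus law $\mu(p)=\beta e^{\alpha p}$, the standard model for liquids at high pressure, and all faster growing laws.

### Previous results

Renardy [17] proved local well-posedness for sublinear $\mu$, under a bound on $Dv$ that makes the pressure equation elliptic. Gazzola [9] and Gazzola and Secchi [10] treated the unsteady and steady problems under smallness conditions. See also [14] for the steady Stokes system.

The large-data theory began with Málek, Nečas and Rajagopal [13]. It was extended to steady flows [7], slip boundary conditions [3], some unbounded viscosities [4], and, by Bulíček, Majdoub and Málek, the whole space [2]. This theory needs shear thinning and a small uniform bound on the $p$-derivative of the viscous stress. Such a bound excludes every nonconstant law (2).

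The authors of [2] point out that "there is no global existence theory that is in place for both steady and unsteady flows of fluids whose viscosity depends purely on the pressure". To my knowledge this has remained so. A recent account is in the introduction of [1], which studies a second-gradient regularization instead.

### New results

Let $\Omega$ be $\mathbb R^3$, the torus $\mathbb T^3=\mathbb R^3/2\pi\mathbb Z^3$, or a bounded smooth domain in $\mathbb R^3$. Let $L^2_\sigma$ and $H^1_\sigma$ be the closures in $L^2$ and $H^1$ of the solenoidal fields in $C_c^\infty(\Omega)$. On the torus we require zero mean. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and $Q=\Omega\times(0,\tau)$, with $\tau\le\infty$.

A *motion* is a pair
$$
v\in C([0,\tau);L^2_\sigma)\cap L^2_{\rm loc}([0,\tau);H^1_\sigma),\qquad T=T^\top\in L^1_{\rm loc}(\overline\Omega\times[0,\tau))
$$
that solves (1) in distributions, with test functions that need not be solenoidal. A *weak solution* is a pair $(v,p)$ for which (2) defines a motion. In particular, $p$ and $\mu(p)Dv$ are locally integrable functions.

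If $v$ is locally Lipschitz, testing (1) with $\varphi v$ gives the local energy identity
$$
\partial_t\tfrac12|v|^2+\operatorname{div}\big(\tfrac12|v|^2v-Tv\big)=-T:Dv. \tag{3}
$$

In the three theorems below, (H) holds and $p_0\in\mathbb R$ is arbitrary.

**Theorem 1 (global existence).** For every $u_0\in L^2_\sigma$ there is a weak solution on $\Omega\times(0,\infty)$ with $v(0)=u_0$ and the following properties.

1. The velocity is locally Lipschitz on $\overline\Omega\times(0,\infty)$.
2. For every $t\ge0$,
$$\tfrac12\|v(t)\|^2+\int_0^t\!\!\int_\Omega\mu(p)|Dv|^2=\tfrac12\|u_0\|^2 .$$
3. If $|\Omega|<\infty$, then $p(\cdot,t)$ has mean $p_0$ for a.e. $t$. If $\Omega=\mathbb R^3$, then $\int_0^t\int_{B_1(x)}|p-p_0|\to0$ as $|x|\to\infty$, for every $t$.

If $u_0\ne0$, there are infinitely many such solutions with distinct velocities.

**Theorem 2 (steady flows).** Let $\Omega$ be a bounded smooth domain and $f\in L^q(\Omega)$ with $q>3$. There are a Lipschitz field $v\in H^1_\sigma$ and a function $p\in L^1(\Omega)$ of mean $p_0$ such that $\mu(p)Dv\in L^1(\Omega)$ and
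$$
\operatorname{div}(v\otimes v)-\operatorname{div}(\mu(p)Dv)+\nabla p=f,\qquad \int_\Omega\mu(p)|Dv|^2=\int_\Omega f\cdot v .
$$
If $f$ is not a gradient, there are infinitely many such $v$.

**Theorem 3 (h-principle).** Let $\Omega=\mathbb T^3$ and $\mu_*=\inf\mu$. For $\tau<\infty$, let $\mathcal S_\tau$ be the set of velocities of weak solutions with $v$ Lipschitz on $\overline Q$ and $p$ bounded, of spatial mean $p_0$.

(a) The closure of $\mathcal S_\tau$ in $C([0,\tau];L^2_\sigma)$ consists exactly of the fields $u$ in that space with
$$
\tfrac12\|u(t)\|^2+\mu_*\int_s^t\|Du\|^2\le\tfrac12\|u(s)\|^2\qquad(0\le s\le t\le\tau). \tag{4}
$$
The integral is omitted if $\mu_*=0$.

(b) Let $u_0\in L^2_\sigma$ be smooth, with $Du_0$ nowhere zero. For some $\tau>0$, infinitely many elements of $\mathcal S_\tau$ start from $u_0$.

For the Barus law $\mu_*=0$. Up to arbitrarily small errors, the equations then place no restriction on a mean-zero solenoidal velocity except that its energy cannot increase.

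The solutions are built from fine oscillations of the pressure, on which no sign condition is imposed. I make no claim about global smooth solutions, or about bounded or linearly growing $\mu$.

### The mechanism

Suppose $D\xi=\lambda\xi$ with $\lambda>0$. Two layers with normal $\xi$ and the same strain rate $D$ exert the same traction if their pressures satisfy
$$-p_1+\lambda\mu(p_1)=-p_2+\lambda\mu(p_2).$$
Under (H) this has solutions $p_1\ne p_2$ however small $\lambda$ is. Layering is therefore possible even where Renardy's ellipticity condition holds.

We exploit this by convex integration with laminates, following Müller and Šverák [16]. Using this method to prove existence for a non-parabolic equation follows the work of Zhang [18] and Kim and Yan [12] on the Perona–Malik equation. The subsolution viewpoint in fluid mechanics is due to De Lellis and Székelyhidi [6]. The layering formulas for linear materials are classical [15].

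## 2. Subsolutions

A *subsolution* is a motion $(u,\bar T)$ with $u\in C^1(Q)$ and $\bar T\in C(Q)$ that has the following property for some constant $p_*$. At each point of $Q$, either
$$
\bar T:Du>\mu(p_*)|Du|^2, \tag{5}
$$
or $Du=0$ and $\bar T\in\mathbb RI$. Let $\mathcal O$ be the open set where (5) holds.

In Sections 2–5, $C$ denotes absolute constants.

**Theorem 4.** Let $(u,\bar T)$ be a subsolution and $0<\varepsilon<1$. There is a weak solution $(v,p)$, with stress $T$ and $v(0)=u(0)$, such that:

(a) The field $w=v-u$ is a uniform limit of Lipschitz fields that vanish outside $\mathcal O$ and satisfy
$$|w|+|\partial_tw|\le\varepsilon,\qquad |\nabla w|\le C|Du|.$$
Moreover, $\sup_t\|w(t)\|+\|\nabla w\|_{L^2(Q)}\le C\varepsilon$.

(b) We have $p\in L^\infty_{\rm loc}(\mathcal O)$. For measurable $E\subset Q$ with $1$-neighbourhood $E'$ in $Q$,
$$\int_E|T+p_*I|\le C\int_{E'}\big(|\bar T+p_*I|+\varepsilon\big).$$
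The term $\varepsilon$ is absent if $\Omega=\mathbb R^3$.

(c) If $|\Omega|<\infty$, then $\int_\Omega\operatorname{tr}T=\int_\Omega\operatorname{tr}\bar T$ for a.e. $t$.

(d) For every $t<\tau$,
$$\tfrac12\|v(t)\|^2+\int_0^t\!\!\int_\Omega T:Dv=\tfrac12\|u(t)\|^2+\int_0^t\!\!\int_\Omega\bar T:Du .$$

(e) Suppose $\Omega=\mathbb T^3$, $\tau<\infty$, and $(u,\bar T)$ is smooth and satisfies (5) on $\overline Q$. Then $v$ is Lipschitz and $p$ is bounded.

Sections 3–5 prove this theorem. Replacing $\mu$ by $\mu(\cdot+p_*)$ and $\bar T$ by $\bar T+p_*I$, we assume there that $p_*=0$. We write $\mu_0=\mu(0)$.

## 3. Laminates

Let $\mathbb S$ be the space of symmetric $3\times3$ matrices with the Frobenius norm, and $\mathbb S_0$ its traceless subspace. Let $\lambda(X)$ be the largest eigenvalue of $X$, and put $a\odot b=a\otimes b+b\otimes a$.

A *state* is a pair $(D,T)\in\mathbb S_0\times\mathbb S$. Define
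$$
\Lambda=\{(a\odot\xi,\Sigma):\ |\xi|=1,\ a\cdot\xi=0,\ \Sigma\in\mathbb S,\ \Sigma\xi=0\}.
$$
The matrices $a\odot\xi$ with $a\perp\xi$ are exactly the singular elements of $\mathbb S_0$. We call them *shears*.

To *split* a state is to write it as a convex combination of two states whose difference lies in $\Lambda$. A *laminate* is a finite tree of successive splittings. Its root is the average of its leaves $(D_j,T_j)$ with the resulting weights $\theta_j$.

The *length* $\ell_j$ of a leaf is the sum of the norms of the increments of $D$ along the path from the root. The *cost* of the laminate is $\sum_j\theta_j|T_j|$. Laminates can be translated, and grafted onto the leaves of other laminates.

Define the isotropic states and a relatively open subset of them:
$$
\mathcal I=\{(D,-pI+mD):D\ne0,\ p\in\mathbb R,\ m>0\},\qquad G=\{g\in\mathcal I:m>\mu(p)\}.
$$
On $\mathcal I$, the parameters $p$ and $m$ are continuous functions of the state.

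### 3.1 States near $\mathcal I$

**Lemma 5.** Let $g\in\mathcal I$ and $\eta>0$. Every state close enough to $g$ is the root of a laminate whose leaves lie in $\mathcal I$, are within $\eta$ of $g$, and have length at most $\eta$.

*Proof.* Write $g=(D,-pI+mD)$. The orthogonal projection of $\mathbb S_0$ onto $\{a\odot\xi:a\perp\xi\}$ is
$$P_\xi X=\big(X\xi-(X\xi\cdot\xi)\xi\big)\odot\xi .$$

*Step 1. The matrices $\pm D$ and $P_\xi D$, $|\xi|=1$, generate $\mathbb S_0$ as a convex cone.* Otherwise some nonzero $E\in\mathbb S_0$ has $E:D=0$ and $E:P_\xi D\ge0$ for all $\xi$. The spherical average of $P_\xi$ is symmetric and commutes with the irreducible action of $SO(3)$ on $\mathbb S_0$. It is therefore a multiple of the identity, which forces $E:P_\xi D\equiv0$. By homogeneity,
$$
|\xi|^2\,E\xi\cdot D\xi=(E\xi\cdot\xi)(D\xi\cdot\xi)\qquad(\xi\in\mathbb R^3).
$$
The irreducible polynomial $|\xi|^2$ must divide a factor on the right. This is impossible, since $D$ and $E$ are nonzero and traceless.

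Finitely many directions $\xi_1,\dots,\xi_N$ already suffice to generate the cone. Expanding $-\sum_jP_{\xi_j}D$ in these generators gives numbers $\omega_j>0$ with
$$
\textstyle\sum_j\omega_jP_{\xi_j}D\in\mathbb RD. \tag{6}
$$

*Step 2. A splitting formula.* Let $L$ be a symmetric positive definite operator on $\mathbb S_0$. Put $\Gamma_\xi(L)=(P_\xi LP_\xi)^{-1}P_\xi$, with the inverse taken on the range of $P_\xi$.

Given $D'\in\mathbb S_0$, let $X=\Gamma_\xi(L)LD'$. Then $P_\xi L(D'-X)=0$, so $(L(D'-X))\xi=\pi\xi$ for some $\pi\in\mathbb R$. The two states
$$
\big(D'\mp sX,\ -(p'\pm s\pi)I+(1\pm s)L(D'\mp sX)\big)
$$
differ by $2s\,(-X,\ L(D'-X)-\pi I)\in\Lambda$. Their midpoint is
$$
\big(D',\ -p'I+(L-s^2L\Gamma_\xi(L)L)D'\big).
$$

*Step 3. Openness.* For small $c\in\mathbb R^N$, define $L_0=\mathrm{Id}$ and
$$L_j=L_{j-1}-c_jL_{j-1}\Gamma_{\xi_j}(L_{j-1})L_{j-1}.$$
Then $L_N$ is smooth in $c$, and $L_N=\mathrm{Id}-\sum_jc_jP_{\xi_j}+O(|c|^2)$. Put
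$$
\Psi(D',p',m',c)=(D',-p'I+m'L_ND').
$$
Suppose the parameters are near $(D,p,m,0)$ and all $c_j>0$. Apply Step 2 to positive multiples of $L_{N-1},\dots,L_0$ in turn, with $s=\sqrt{c_j}$. This gives a laminate with root $\Psi(D',p',m',c)$, leaves in $\mathcal I$, depth $N$, and increments $O(|c|^{1/2})$.

By Step 1, $\Psi$ is a submersion at $(D,p,m,0)$. By (6), the kernel of its differential contains a vector with $c$-component $\omega$. So the manifold $\Psi^{-1}(g)$ contains points arbitrarily near $(D,p,m,0)$ with all $c_j>0$. Since $\Psi$ is open near these points, the lemma follows. ∎

**Lemma 6.** For $g=(D,T)\in G$ and $\eta>0$ there is $r(g,\eta)\in(0,\eta]$ with the following property. Every state $z$ with $|z-g|\le r(g,\eta)$ is the root of a laminate whose leaves $(D',T')$ lie in $G$, have length at most $\eta$, and satisfy
$$
|D'-D|\le\eta,\qquad|\lambda(T')-\lambda(T)|\le\eta,\qquad m'-\mu(p')\le\eta .
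$$

*Proof.* Since $G$ is open in $\mathcal I$, Lemma 5 gives everything except the last inequality.

Take a leaf with parameters $(D',p',m')$, and let $\lambda'=\lambda(D')>0$. The direction $(0,D'-\lambda'I)$ lies in $\Lambda$. Moving by $s$ in this direction changes $(p',m')$ to $(p'+\lambda's,m'+s)$. As long as $m'+s>0$, this preserves $D'$ and $\lambda(T')=-p'+m'\lambda'$.

The continuous function $m'+s-\mu(p'+\lambda's)$ is positive at $s=0$. It is negative at $s=-m'$ and, by (H), for large $s$. So it takes values in $(0,\eta]$ at some $s_-<0$ and some $s_+>0$. Split the leaf into the two corresponding states. ∎

### 3.2 General states

**Lemma 7.** Let $X,Y\in\mathbb S$. Then $X$ is a convex combination of at most four singular matrices $X_k\in\mathbb S$ with
$$\operatorname{tr}X_k=\operatorname{tr}X,\qquad X_k:Y=X:Y,\qquad |X_k|\le4|X|.$$

*Proof.* We may assume $\det X\ne0$. Work in an eigenbasis of $Y$, and consider the symmetric matrices with zero diagonal and off-diagonal entries $\pm1$. Four of them, $N_1,\dots,N_4$, have determinant of sign opposite to $\det X$, and these four sum to zero.

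Hence $X_k=X+s_kN_k$ is singular for some $s_k>0$. The eigenvalues of $N_k$ have modulus at least $1$, so $s_k\le|X|$. Since $|N_k|=\sqrt6$, the norm bound follows. Take weights proportional to $1/s_k$. ∎

**Lemma 8.** If $T:D>0$, then $(D,T)$ is the root of a laminate with leaves in $\mathcal I$ and cost at most $2|T|$.

*Proof.* Let $F(z)\in[0,\infty]$ be the infimum of the costs of laminates with root $z$ and leaves in $\mathcal I$. It has four properties.

- $F(D,T)\le|T|$ on $\mathcal I$.
- $F$ is convex in the directions of $\Lambda$, by grafting.
- $F(\alpha D,T)=F(D,T)$ for $\alpha>0$, because this scaling preserves $\Lambda$ and $\mathcal I$.
- $F$ is upper semicontinuous. To see this, translate a nearly optimal laminate and apply Lemma 5 at each leaf.

*Step 1. If $a,b\perp\xi$ and $a\cdot b>0$, then $F(a\odot\xi,\sigma I+b\odot\xi)<\infty$ for all $\sigma\in\mathbb R$.* Choose an orthonormal basis $e_1,e_2$ of $\xi^\perp$ in which $a$ and $b$ have positive coordinates. Order it so that $h=b_1/a_1\le M=b_2/a_2$.

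The positive numbers $m_\pm=M\pm\sqrt{M^2-Mh}$ have arithmetic mean $M$ and harmonic mean $h$. Put $a_\pm=(b_1/m_\pm)e_1+a_2e_2$. The states
$$(a_\pm\odot\xi,\ \sigma I+m_\pm a_\pm\odot\xi)\in\mathcal I$$
have the required midpoint. Their difference has the form $(c\,\xi\odot e_1,\ c'e_2\odot\xi)$, which lies in $\Lambda$ with normal $e_1$.

*Step 2. If $B$ is a shear and $T:B>0$, then $F(D+B,T)\le F(D,T)$ for all $D$.* Write $B=a\odot\xi$ and $T\xi=\sigma\xi+b$ with $b\perp\xi$. Then $a\cdot b>0$. The matrix $\Sigma=\sigma I+b\odot\xi-T$ annihilates $\xi$, and $F(B,T+\Sigma)<\infty$ by Step 1. Convexity and scaling give
$$
F(D+B,T)\le(1-\theta)F\big(D,T-\tfrac{\theta}{1-\theta}\Sigma\big)+\theta F(B+\theta D,T+\Sigma).
$$
Let $\theta\to0$ and use upper semicontinuity in both terms.

*Step 3.* Let $S\neq0$ be the traceless part of $T$. Choose $\epsilon>0$ with $T:(D-\epsilon S)>0$. By Lemma 7, $D-\epsilon S$ is a finite sum of shears $B_k$ with $T:B_k>0$. Since $(\epsilon S,T)\in\mathcal I$, Step 2 gives $F(D,T)\le F(\epsilon S,T)\le|T|$. ∎

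**Proposition 9.** Let $T:D>\mu_0|D|^2$ and $\delta>0$. Then $(D,T)$ is the root of a laminate with leaves in $G$, lengths at most $8|D|$, and cost at most $C|T|$. The leaves of nonzero length have total weight at most $\delta$.

*Proof.* *Step 1. Shears $B$ with $T:B>4\mu_0|B|^2$.* Choose an orthonormal basis with $B=\beta\,e_1\odot e_2$. Decompose $T$ orthogonally as
$$T=T_{12}\,e_1\odot e_2+\Sigma_1+\Sigma_2,$$
where $\Sigma_1$ contains the entries $22,23,33$ and $\Sigma_2$ the entries $11,13$. Then $\Sigma_ie_i=0$ and $\Sigma_i:B=0$.

For small $\epsilon>0$, put $B'=(2-\epsilon)B$ and $T'=T-\Sigma_1$. Split with normals $e_1$ and $e_2$ respectively:
$$
(B,T)=\tfrac12(\epsilon B,T+\Sigma_1)+\tfrac12(B',T'),
$$
$$
(B',T')=\tfrac12(\epsilon B',T'+\Sigma_2)+\tfrac12\big((2-\epsilon)B',T'-\Sigma_2\big).
$$
The last state is isotropic, with $p=0$ and $m=(2-\epsilon)^{-2}\,T:B/|B|^2>\mu_0$. So it lies in $G$.

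Lemma 8 gives laminates for $(B,T+\Sigma_1)$ and $(B,T'+\Sigma_2)$, independent of $\epsilon$. Multiply their $D$-components by $\epsilon$ and $\epsilon(2-\epsilon)$ respectively. At each leaf this keeps $p$ fixed and divides $m$ by the same factor. For small $\epsilon$, all their leaves therefore lie in $G$ and have length at most $|B|$.

Grafting these two laminates gives one for $(B,T)$ with leaves in $G$, lengths at most $4|B|$, and cost at most $4|T|$.

*Step 2. States with $T:D>8\mu_0|D|^2$.* If $D$ is singular, use Step 1. Otherwise write $D=\operatorname{diag}(d_1,d_2,-d)$ with $d_1d_2>0$ and $d=d_1+d_2$. Put $N=\operatorname{diag}(1,-1,0)$ and
$$\zeta=\Big(N,\ \frac{T:N}{d}\,e_3\otimes e_3\Big)\in\Lambda .$$
The scalar product of the two components of $(D,T)+s\zeta$ does not depend on $s$.

Split at $s=d_2$ and $s=-d_1$. Both new strains are shears $B$ with $|B|^2=2d^2\le2|D|^2$, and both new stresses have norm at most $3|T|$. Step 1 applies to both states. The resulting lengths are at most $5\sqrt2|D|\le8|D|$, and the cost is at most $12|T|$.

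*Step 3. The general case.* Choose $m$ with $\mu_0<m<T:D/|D|^2$. Then $(D,mD)\in G$ and $|mD|\le|T|$. By Lemma 7, $T-mD$ is a sum of at most four singular matrices $\Sigma_k$ with $\Sigma_k:D>0$ and $\sum_k|\Sigma_k|\le8|T|$.

Put $T_k=mD+\Sigma_1+\dots+\Sigma_k$. Starting from the largest $k$, split
$$
(D,T_k)=(1-\theta)(D,T_{k-1})+\theta\,(D,T_{k-1}+\Sigma_k/\theta).
$$
For small $\theta$, Step 2 applies to the last state in each splitting. The remaining leaf $(D,mD)$ has length zero and weight at least $(1-\theta)^4\ge1-\delta$. The cost is at most $|mD|+12\sum_k(\theta|T_{k-1}|+|\Sigma_k|)\le C|T|$. ∎

## 4. Realizing laminates

Fix a unit vector $\xi$. For $e\perp\xi$, let $M_e=e\otimes\xi-\xi\otimes e$. This matrix is skew, and $M_e\xi=e$. For a scalar function $\Phi(x,t)$ put
$$
w_e[\Phi]=M_e\nabla\Delta\Phi,\qquad R_e[\Phi]=2\,\partial_tD(M_e\nabla\Phi),\qquad \Sigma_e[\Phi]=M_e(\nabla^2\Phi)M_e^\top ,
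$$
where $\nabla$ and $\Delta$ act in $x$ only. The last two fields are symmetric, and skewness gives
$$
\operatorname{div}w_e[\Phi]=0,\qquad\partial_tw_e[\Phi]=\operatorname{div}R_e[\Phi],\qquad\operatorname{div}\Sigma_e[\Phi]=0. \tag{7}
$$

Let $V\subset\mathbb R^3\times\mathbb R$ be bounded and open. A *perturbation in $V$* is a pair $(w,R)$, with $w$ Lipschitz on $\mathbb R^4$ and $R\in L^\infty(\mathbb R^4;\mathbb S)$, that vanishes outside $V$ and satisfies
$$
\operatorname{div}w=0,\qquad\partial_tw=\operatorname{div}R,\qquad\int R\,dx=0\ \text{ for a.e. }t.
$$

**Lemma 10.** Consider a laminate with root $z$, leaves $z_j$, weights $\theta_j$ and lengths $\ell_j$. For every such $V$ and every $\epsilon>0$, there are a perturbation $(w,R)$ in $V$ and disjoint open sets $V_j\subset V$ with $|V_j|=\theta_j|V|$. They can be chosen so that $|w|+|\partial_tw|\le\epsilon$, the fields $\nabla w$ and $R$ are continuous on each $V_j$, and
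$$
|z+(Dw,R)-z_j|\le\epsilon,\qquad|\nabla w|\le\sqrt2\,\ell_j+\epsilon\qquad\text{on }V_j.
$$

*Proof.* By induction on the tree, it suffices to treat one splitting $z=\theta z_++(1-\theta)z_-$ with $0<\theta<1$. Let $z_+-z_-=(a\odot\xi,\Sigma)$, and write $\Sigma=\sum_{k=1}^2\sigma_kb_k\otimes b_k$ with $b_k\perp\xi$.

Minimize the coercive functional $\int_{-1}^1(\max\{P,0\}-\theta P)\,ds$ over monic quartic polynomials $P$. For a minimizer, put $h=\mathbf 1_{\{P>0\}}-\theta$ on $[-1,1]$ and $h=0$ elsewhere. The Euler–Lagrange equations say that $\int hs^k\,ds=0$ for $k=0,\dots,3$. Hence $h=H''''$ for some $H\in W^{4,\infty}(\mathbb R)$ supported in $[-1,1]$.

Use orthogonal coordinates $(s,y)\in\mathbb R\times\mathbb R^3$ on space-time, with $s=x\cdot\xi$. For small $\delta>0$ put
$$\rho(y)=\delta(1-|y|^2),\qquad \mathcal B=\{|s|<\rho(y)\}.$$
Let $\Phi_0=\rho^4H(s/\rho)$ in $\mathcal B$ and $\Phi_0=0$ elsewhere.

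As a function of $(s,\rho)$, the expression $\rho^4H(s/\rho)$ is $4$-homogeneous and supported in the cone $|s|\le\rho$. Its extension by zero is in $W^{4,\infty}_{\rm loc}$. So $\Phi_0\in W^{4,\infty}(\mathbb R^4)$ and $\partial_s^4\Phi_0=h(s/\rho)$ in $\mathcal B$. By the chain rule, all other derivatives of order at most four are $O(\delta)$.

By Vitali's theorem, fill $V$ up to a null set with disjoint translates of sets $r_i\mathcal B$, where $r_i\le1$. Let $\Phi$ be the sum of the corresponding translates of $r_i^4\Phi_0(\cdot/r_i)$. It obeys the same bounds.

The function $\chi=\partial_s^4\Phi$ equals $1-\theta$ and $-\theta$ on open sets $V_+$ and $V_-$ on which $\Phi$ is smooth. Since $\int h=0$, these sets have measures $\theta|V|$ and $(1-\theta)|V|$. Define
$$
w=2w_a[\Phi],\qquad R=2R_a[\Phi]+\sum_k\sigma_k\Sigma_{b_k}[\Delta\Phi].
$$
This is a perturbation, by (7) and because $R$ is a sum of spatial derivatives of compactly supported functions. Finally, $|w|+|\partial_tw|=O(\delta)$, $\nabla w=2\chi\,a\otimes\xi+O(\delta)$, and $R=\chi\Sigma+O(\delta)$. Since $|2a\otimes\xi|=\sqrt2\,|a\odot\xi|$, small $\delta$ gives the claim. ∎

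## 5. Proof of Theorem 4

Choose disjoint open boxes $K_1,K_2,\dots$ of diameter less than $1$ whose closures lie in $\mathcal O$ and form a locally finite cover of it. In case (e), choose instead finitely many boxes whose closures cover $\overline Q$. Choose $\varepsilon_i>0$ so that on $\overline{K_i}$,
$$
\varepsilon_i\le\min\{|Du|,|\bar T|\},\qquad\varepsilon_i(1+|Du|^2)\le4^{-i}\varepsilon^2. \tag{8}
$$
For $g=(D,T)\in G$, use the radius from Lemma 6 to define
$$
r_{i,n}(g)=r\big(g,\ 2^{-n}\min\{\varepsilon_i,|D|\}\big).
$$

### The iteration

After stage $n$ we shall have perturbations $(w_i^n,R_i^n)$ in $K_i$ for $i\le n$. They define
$$
v_n=u+\sum_{i\le n}w_i^n,\qquad T_n=\bar T+\sum_{i\le n}R_i^n+v_n\otimes v_n-u\otimes u-c_n(t)I. \tag{9}
$$
Here $c_n=0$ if $\Omega=\mathbb R^3$. Otherwise
$$c_n(t)=\frac{\|v_n(t)\|^2-\|u(t)\|^2}{3|\Omega|},$$
so that $\int_\Omega\operatorname{tr}T_n=\int_\Omega\operatorname{tr}\bar T$. Each $(v_n,T_n)$ is a motion, and $(v_0,T_0)=(u,\bar T)$. Put $z_n=(Dv_n,T_n)$.

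We maintain the following property.

> For each $i\le n$, a finite family $\mathcal P_{i,n}$ of disjoint open sets fills $K_i$ up to a null set. There is a function $g_n:K_i\to G$, constant on each of these sets. On each of them, $z_n$ is continuous and $|z_n-g_n|\le r_{i,n}(g_n)$.

At stage $n$ we treat finitely many open sets $V\subset K_i$. To each we attach a compact set $X\supset z_{n-1}(V)$, and to each $z\in X$ a laminate with root $z$.

- If $i<n$ and $V\in\mathcal P_{i,n-1}$, let $X$ be the closed ball of radius $r_{i,n-1}(g_{n-1})$ about the value of $g_{n-1}$. Use the laminates of Lemma 6.
- If the box $K_n$ exists, take $i=n$ and $V=K_n$. There $z_{n-1}=(Du,\bar T-c_{n-1}I)$. Let $X$ be the range of this expression on $\overline{K_n}$. Condition (5) is unchanged by adding multiples of $I$ to the stress, so we may use Proposition 9 with $\delta=\varepsilon_n$.

Let $\rho(z)$ be half the minimum of $r_{i,n}$ over the leaves of the laminate of $z$. Cover $X$ by finitely many open balls $B(z,\rho(z))$. Using continuity and unions of dyadic cubes, divide $V$, up to a null set, into finitely many open sets on each of which $z_{n-1}$ stays in one such ball.

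On each of these sets, apply Lemma 10 to the laminate of the centre $z$, with a tolerance $\epsilon'$. Add the new perturbations to the old ones. The resulting open sets form $\mathcal P_{i,n}$, and $g_n$ takes the corresponding leaf as its value.

The last three terms of $T_n$ in (9) are continuous. Their change at this stage tends to zero uniformly as $\epsilon'\to0$. So the required property holds for small $\epsilon'$. We also arrange that $\epsilon'\le2^{-n}\varepsilon_i$ for all $i\le n$, and that $|c_n-c_{n-1}|\le2^{-n}\varepsilon$.

### Convergence in one box

Fix $i$. For $n\ge i$ write $g_n=(\hat D_n,\hat T_n)$, with parameters $p_n,m_n$. Lemma 6 gives
$$
|\hat D_{n+1}-\hat D_n|\le2^{-n}|\hat D_n|,\qquad|\lambda(\hat T_{n+1})-\lambda(\hat T_n)|\le2^{-n}\varepsilon_i, \tag{10}
$$
$$
0<m_{n+1}-\mu(p_{n+1})\le2^{-n}. \tag{11}
$$
The function $g_i$ takes finitely many values. By (10), $\hat D_n$ stays in a compact subset of $\mathbb S_0\setminus\{0\}$, so $\lambda(\hat D_n)$ is bounded away from zero. Also, $\lambda(\hat T_n)$ stays bounded. Now
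$$
0<\mu(p_n)\lambda(\hat D_n)<m_n\lambda(\hat D_n)=p_n+\lambda(\hat T_n).
$$
This bounds $p_n$ from below and, by (H), from above. It then bounds $m_n$. Thus $g_n$ is uniformly bounded on $K_i$.

The partitions $\mathcal P_{i,n}$ are nested. Because the volume fractions in Lemma 10 are exact, the mean of $g_{n+1}$ over $V\in\mathcal P_{i,n}$ is an average of the roots used in $V$. Hence
$$
\big|\mathbb E(g_{n+1}\mid\mathcal P_{i,n})-g_n\big|\le2^{-n}\varepsilon_i. \tag{12}
$$
So $g_n$ is a bounded martingale plus a uniformly convergent sequence, and it converges almost everywhere. The states $z_n$ converge boundedly to the same limit. By (11), this limit has the form $(D,-pI+\mu(p)D)$.

At stage $n>i$, the increment of $w_i^n$ has $W^{1,\infty}$ norm at most $C2^{-n}\varepsilon_i$. So $w_i^n\to w_i$ in $W^{1,\infty}$. Also $c_n\to c$ uniformly, with $|c|\le\varepsilon$. By (9), $R_i^n\to R_i$ boundedly almost everywhere. Therefore $(w_i,R_i)$ is a perturbation in $K_i$.

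### Estimates and summation

Proposition 9 and (8) give
$$|w_i|+|\partial_tw_i|\le\varepsilon_i,\qquad|\nabla w_i|\le C|Du|.$$
Moreover, $|\nabla w_i|\le C\varepsilon_i$ outside a set of measure at most $\varepsilon_i|K_i|$. By (8), $w=\sum_iw_i$ converges in $C([0,\tau);L^2_\sigma)\cap L^2(0,\tau;H^1_\sigma)$ and satisfies (a). Clearly $w(0)=0$. Put
$$
v=u+w,\qquad T=\bar T+\sum_iR_i+v\otimes v-u\otimes u-cI.
$$
In each box, $(Dv,T)=\lim z_n$, so (2) holds with $p$ bounded there. Almost everywhere outside $\mathcal O$ we have $Dv=0$ and $T\in\mathbb RI$, so (2) holds there too.

For $X\in\mathbb S$, the matrix $\lambda(X)I-X$ is positive semidefinite, so its norm is at most its trace. This gives
$$|X|\le5|\lambda(X)|-\operatorname{tr}X.$$
Apply this to $X=T$. Use (10) for the eigenvalue, (12) for the integral of the trace, and then the cost bound in Proposition 9:
$$
\int_{K_i}|T|\le C\int_{K_i}\big(|\hat T_i|+\varepsilon_i\big)\le C\int_{K_i}\big(|\bar T|+|c_{i-1}|\big).
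$$
This proves (b). It also shows that $\sum_iR_i$ converges in $L^1_{\rm loc}(\overline\Omega\times[0,\tau))$. We may therefore sum the equations $\partial_tw_i=\operatorname{div}R_i$, so $(v,T)$ is a motion. Summing the identities $\int R_i\,dx=0$ and using the formula for $c_n$ gives (c).

For (d), consider the motion obtained by perturbing only in $K_i$. Its velocity is $v^i=u+w_i$ and its stress is $\bar T+R_i+v^i\otimes v^i-u\otimes u$. Both this motion and $(u,\bar T)$ satisfy (3), and they agree outside $K_i$. Subtracting and integrating gives
$$
\tfrac12\|v^i(t)\|^2-\tfrac12\|u(t)\|^2+\int_{K_i\cap(\Omega\times(0,t))}\big(T:Dv-\bar T:Du\big)=0.
$$
Sum over $i$. The boxes are disjoint and both dissipations are nonnegative, so this yields (d).

In case (e) there are only finitely many boxes, so $v$ is Lipschitz and $p$ is bounded. ∎

## 6. Existence

### Proof of Theorem 1

Our subsolution is a Newtonian flow whose viscosity is large, and singular at $t=0$. For small $\delta>0$ let $\kappa(s)=\delta s/(1+s)$, and consider
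$$
\partial_sU+\kappa(s)\operatorname{div}(U\otimes U)+\nabla q=\Delta U,\qquad U(s)\in H^1_\sigma,\qquad U(0)=u_0. \tag{13}
$$

Let $A$ be the Stokes operator and $E=\frac12\|u_0\|^2$. We may assume $E>0$. Spectral Galerkin approximations, or Fourier truncations on $\mathbb R^3$, satisfy $\int_0^\infty\|\nabla U\|^2\,ds\le E$. The standard bound $|(U\cdot\nabla U,AU)|\le C_\Omega\|\nabla U\|^{3/2}\|AU\|^{3/2}$ gives
$$
\frac{d}{ds}\|\nabla U\|^2+\|AU\|^2\le C_\Omega\kappa^4\|\nabla U\|^6 .
$$
Since $\kappa^4\le\delta^4s$, the function $y=s\|\nabla U\|^2$ satisfies
$$
y'+s\|AU\|^2\le\|\nabla U\|^2(1+C_\Omega\delta^4y^2),\qquad y(0)=0.
$$
If $4C_\Omega\delta^4E^2<1$, a continuity argument gives
$$
\sup_{s>0}s\|\nabla U\|^2\le2E,\qquad\int_0^\infty s\|AU\|^2\,ds\le2E. \tag{14}
$$

The limit solves (13) and is a strong solution for $s>0$. The classical regularity bootstrap for strong solutions [11] is unaffected by the smooth factor $\kappa(s)$. It shows that $(U,q)$ is smooth on $\overline\Omega\times(0,\infty)$.

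Weak continuity and $\|U(s)\|\le\|u_0\|$ give strong continuity at $s=0$. The energy equality holds between positive times, and hence also from $s=0$.

Normalize $q$ to have mean zero, or to lie in $L^2$ if $\Omega=\mathbb R^3$. We claim that
$$
\int_0^S\|q\|\,ds<\infty\qquad\text{for all }S<\infty. \tag{15}
$$
If there is no boundary, this follows from $\|q\|\le C_\Omega\|U\|_{L^4}^2\le C_\Omega\|U\|^{1/2}\|\nabla U\|^{3/2}$.

In a bounded domain, solve $\Delta\phi=q$ with $\partial_n\phi=0$, and multiply (13) by $\nabla\phi$:
$$
\|q\|^2=\int_\Omega(\nabla U-\kappa U\otimes U):\nabla^2\phi-\int_{\partial\Omega}\partial_nU\cdot\nabla\phi .
$$
Elliptic and trace estimates give
$$\|q\|\le C_\Omega\big(\|\nabla U\|+\|U\|_{L^4}^2+\|\nabla U\|^{1/2}\|AU\|^{1/2}\big).$$
The last term equals $s^{-1/4}\|\nabla U\|^{1/2}(s^{1/2}\|AU\|)^{1/2}$. It is integrable on $(0,S)$ by (14) and Hölder's inequality with exponents $2,4,4$. This proves (15).

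Now change time by $t=\int_0^s\kappa$, and put
$$
u(t)=U(s),\qquad\bar T=-p_0I+\kappa(s)^{-1}(2DU-qI).
$$
By (15), $\bar T+p_0I\in L^1_{\rm loc}([0,\infty);L^2(\Omega))$. So $(u,\bar T)$ is a motion, and it satisfies the energy equality. Since $\bar T:Du=2\kappa^{-1}|Du|^2$, it is a subsolution with $p_*=p_0$ once $2/\delta>\mu(p_0)$. Theorem 4 now gives properties 1–3.

Finally,
$$\|\nabla u\|_{L^2(Q)}^2=\int_0^\infty\kappa\|\nabla U\|^2\,ds\le\delta E.$$
Letting $\delta,\varepsilon\to0$ produces solutions with $\|\nabla v\|_{L^2(Q)}$ arbitrarily small. This norm is positive for every solution with $u_0\ne0$, so there are infinitely many. ∎

### Proof of Theorem 2

Sections 4 and 5 apply with the variable $t$ deleted. Perturbations then satisfy $\operatorname{div}R=0$, the $c_n$ are constants, and a force in the momentum equation is left unchanged.

For $m>\mu(p_0)$, the steady Navier–Stokes problem with stress $\bar T=-\bar pI+mDu$, force $f$ and no-slip condition has a solution
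$$(u,\bar p)\in W^{2,q}\times W^{1,q}\subset C^1(\overline\Omega)\times C(\overline\Omega);$$
see [8, Chapter IX]. Normalize $\bar p$ to have mean $p_0$. This is a steady subsolution, and the steady form of Theorem 4 gives $(v,p)$. Testing with the Lipschitz field $v$ gives the energy equality.

Since $\|\nabla u\|=O(1/m)$, we can make $\|\nabla v\|$ arbitrarily small. If $f$ is not a gradient, no solution has $v=0$. Hence there are infinitely many. ∎

**Remark.** Theorems 1 and 2 also hold for continuous $\mu(p,D)>0$, provided $\sup_D\mu(p_0,D)<\infty$ and $\mu(p,D)/p\to\infty$ locally uniformly in $D$. In the proofs, define $G$ by $m>\mu(p,D)$ and replace $\mu(p_*)$ by $\sup_D\mu(p_*,D)$. This covers the lubricant model of Davies and Li [5] quoted in [2].

## 7. The h-principle

Condition (5) is pointwise, whereas (4) is integrated over space. The next lemma bridges this gap by moving dissipation from one place to another. Throughout this section, $\overline Q=\mathbb T^3\times[0,\tau]$.

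**Lemma 11.** Let $(u,T)$ be a smooth motion on $\overline Q$ with $Du$ nowhere zero. Let $J$ be a smooth vector field and $\epsilon>0$. There is a smooth motion $(u',T')$ with
$$
\|u'-u\|_{C^1(\overline Q)}\le\epsilon,\qquad|T':Du'-T:Du-\operatorname{div}J|\le\epsilon .
$$

*Proof.* At each point there are two nonparallel unit vectors $b$ with $Du\,b\cdot b\ne0$. Their orthogonal planes span $\mathbb R^3$.

By a partition of unity, $J$ is therefore a finite sum of fields $\gamma(x,t)\,a$ of the following kind. The vector $a$ belongs to a constant orthonormal frame $(a,b,\xi)$, and $\gamma$ is supported in a coordinate patch on whose closure $Du\,b\cdot b\ne0$. This condition is stable under $C^1$-small changes of $u$. So we may treat the terms one at a time, and assume $J=\gamma a$.

Let $\chi$ be a cutoff supported in the patch and equal to $1$ on $\operatorname{supp}\gamma$. Fix a small $\delta>0$. For large $k$ put $\vartheta=k\,x\cdot\xi$ and
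$$
\beta=\frac{Du\,a\cdot a}{Du\,b\cdot b},\qquad\Phi=\delta k^{-4}\chi\cos\vartheta,\qquad\psi=-\frac{2\gamma\sin\vartheta}{\delta k}.
$$
Define $w=w_a[\Phi]$ and $\Sigma=\Sigma_a[\psi]-\Sigma_b[\beta\psi]$. As $k\to\infty$,
$$
w=\delta k^{-1}\chi\sin\vartheta\;a+O(k^{-2}),\qquad\nabla w=\delta\chi\cos\vartheta\;a\otimes\xi+O(k^{-1}),
$$
$$
\partial_tw=O(k^{-1}),\qquad\Sigma=2\delta^{-1}k\gamma\sin\vartheta\,(a\otimes a-\beta\,b\otimes b)+O(1).
$$
By (7), the following pair is a motion:
$$u'=u+w,\qquad T''=T+\Sigma+R_a[\Phi]+u'\otimes u'-u\otimes u .$$

The matrix $a\otimes a-\beta\,b\otimes b$ is orthogonal to both $Du$ and $a\odot\xi$. So the terms of order $k$ in the dissipation vanish, and
$$
T'':Du'-T:Du=T:Dw+\Sigma:Du+\operatorname{div}(\Sigma w)+O(k^{-1})=d(x,t,\vartheta)+O(k^{-1}).
$$
Here $d$ is a trigonometric polynomial in $\vartheta$. Its coefficients are smooth, supported in the patch, and independent of $k$.

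In distributions we have $Dw\to0$, $\Sigma\to0$, and
$$\Sigma w=2\gamma\sin^2\vartheta\;a+O(k^{-1})\to J.$$
Hence the mean of $d$ in $\vartheta$ is $\operatorname{div}J$. There is therefore a trigonometric polynomial $e(x,t,\vartheta)$, supported in the patch, with
$$
\partial_\vartheta^2e=\frac{d-\operatorname{div}J}{Du\,b\cdot b}.
$$
Put $T'=T''-\Sigma_b[k^{-2}e(x,t,k\,x\cdot\xi)]$. The subtracted field is divergence free and equals $\partial^2_\vartheta e\;b\otimes b+O(k^{-1})$. Since $Dw\,b\cdot b=O(k^{-1})$, we obtain
$$T':Du'=T:Du+\operatorname{div}J+O(k^{-1}).$$
Choose first $\delta$ small and then $k$ large. ∎

### Proof of Theorem 3(a)

Elements of $\mathcal S_\tau$ satisfy (4), by (3). The inequality passes to limits by lower semicontinuity. Conversely, let $u$ satisfy (4). Since $0\in\mathcal S_\tau$, we may assume $u(0)\ne0$.

*Step 1. Reduction to smooth fields with strict inequality.* If $u$ reaches zero, choose $t_1$ with $\|u(t_1)\|$ small but positive. After $t_1$, replace $u$ by $e^{\mu_*(t-t_1)\Delta/2}u(t_1)$. This is a small change that preserves (4), so we may assume $\|u(t)\|>0$ on $[0,\tau]$.

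By (4) and the chain rule for continuous monotone functions,
$$
\mathcal E[u](t)=\log\|u(t)\|+\mu_*\int_0^t\frac{\|Du\|^2}{\|u\|^2}
$$
is nonincreasing. Take smooth $u_n\to u$ in $C([0,\tau];L^2_\sigma)$, and also in $L^2(0,\tau;H^1)$ if $\mu_*>0$. Then $\mathcal E[u_n]\to\mathcal E[u]$ uniformly.

Take smooth functions $h_n\to\mathcal E[u]$ uniformly, with $h_n'<0$. The fields $\tilde u_n=e^{h_n-\mathcal E[u_n]}u_n$ converge to $u$ and satisfy $\mathcal E[\tilde u_n]=h_n$. We may therefore assume that $u$ is smooth and satisfies (4) with strict differential inequality. Choosing $\mu(p_*)$ close to $\mu_*$, we have
$$
\frac{d}{dt}\tfrac12\|u\|^2+\mu(p_*)\|Du\|^2<0\quad\text{on }[0,\tau]. \tag{16}
$$

*Step 2. Removing zeros of $Du$.* Choose smooth $U_1,\dots,U_N\in L^2_\sigma$ whose strains span $\mathbb S_0$ at each point. To construct them, cut off vector potentials of linear solenoidal fields and use compactness of the torus.

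The set of $(x,t,\alpha)$ where $D(u+\sum_j\alpha_jU_j)=0$ is a manifold of dimension $4+N-5<N$. Its projection to the variable $\alpha\in\mathbb R^N$ has measure zero. So an arbitrarily small perturbation makes $Du$ nowhere zero and preserves (16).

*Step 3. Constructing a subsolution.* The stress $T=u\otimes u+2D\Delta^{-1}\partial_tu$ makes $(u,T)$ a smooth motion. By (3) and (16), the function
$$\varphi=T:Du-\mu(p_*)|Du|^2$$
has spatial mean $\bar\varphi(t)>0$ on $[0,\tau]$.

Apply Lemma 11 with $J=\nabla\Delta^{-1}(\bar\varphi-\varphi)$. We obtain smooth motions $(u',T')$ that satisfy (5) on all of $\overline Q$, with $u'$ arbitrarily close to $u$. Adding to $T'$ a multiple of $I$ that depends only on time makes the mean pressure equal to $p_0$. Parts (a), (c) and (e) of Theorem 4 finish the proof. ∎

### Proof of Theorem 3(b)

For $m\in[\mu(p_0)+1,\mu(p_0)+2]$, let $u^m$ be the local smooth Navier–Stokes solution with datum $u_0$, stress $-\bar pI+mDu^m$ and mean pressure $p_0$. These solutions exist on a common interval $[0,\tau]$ on which their strains do not vanish. So they satisfy (5) on $\overline Q$.

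They are pairwise distinct, because
$$\partial_t(u^m-u^{m'})(0)=\tfrac12(m-m')\Delta u_0\ne0\qquad(m\ne m').$$
By Theorem 4, each is a limit of elements of $\mathcal S_\tau$ starting from $u_0$. There must therefore be infinitely many such elements. ∎
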